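\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\bth}{{\bm{\theta}}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bzeta}{{\bm{\zeta}}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\allowdisplaybreaks[1]

\title{Global Geometry of Nonconvex Spike Deconvolution:\\ Weak Repulsion Removes All Spurious Stationary Points}
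\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spike deconvolution seeks the amplitudes and locations of point sources seen through a low-pass filter. Gradient methods on its nonconvex least-squares loss are known to converge when they start near the ground truth with the right number of spikes. We prove a global counterpart. Fit $m\geq N$ spikes with weight decay, where $N$ is the number of frequencies in the band, and add an arbitrarily weak logarithmic repulsion. Then \emph{every stationary point is a global minimizer}, and it solves the convex total variation problem up to an error proportional to the repulsion. This holds for all data, all point spread functions and sampling patterns within the band, and all smooth convex losses. The threshold $m\geq N$ is sharp, and without repulsion the statement fails for every $m$. We deduce that preconditioned gradient descent, started \emph{anywhere}, reaches any accuracy in polynomially many iterations with just $N$ spikes. When the repulsion is lowered adaptively, it converges to the exact optimal value, and does so linearly on nondegenerate least-squares instances. Finally, for noiseless data we show that giving each spike a width and a dipole term removes all spurious local minima as soon as $m$ reaches the true number of sources, at any separation and dynamic range.
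\end{abstract}

\tableofcontents

\section{Introduction}

Many instruments in optics, radar and communications observe a few point sources through a point spread function (PSF) that removes all high frequencies. Spike deconvolution is the task of finding the sources from the frequencies that remain.

Two families of optimization methods are used for this task. Convex methods minimize the total variation over all measures. They need no initial guess and no model order, they accommodate noise and missing data, and they succeed under mild separation conditions \cite{CFG,FG,dCG,TBSR}. Their standard implementation is a semidefinite program, from whose output the spikes must then be extracted. Nonconvex methods move a finite list of amplitudes and locations by gradient descent (GD). Their iterations are cheap, but a spike can be trapped by a sidelobe, several spikes can collect on one source, and other sources can be missed.

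Ferreira Da Costa and Chi \cite{FC} analyzed the second family near the ground truth. They proved linear convergence of preconditioned GD given an accurate initialization, the exact model order, complete noiseless data, and a separation that grows with the dynamic range. They listed the initialization, the model order, the observation model and the separation as open directions. Behind all four is one question: can a gradient method on finitely many spikes be as reliable as the convex program? We show that it can, once the spikes repel each other slightly.

\subsection{Observation model}

Locations lie on $\bbT=\bbR/2\pi\mathbb{Z}$. Let $n\geq1$ and $N=2n+1$. A complex measure $\mu$ is observed through
\begin{equation}
\bPhi\mu=\int_\bbT\bphi(t)\,\rd\mu(t),
\end{equation}
where the entries of the vector $\bphi(t)$ are trigonometric polynomials of degree at most $n$, scaled so that $\norm{\bphi(t)}_2\leq1$. The \emph{low-pass model} is $\bphi(t)=[g_ke^{-ikt}]_{|k|\leq n}$ with all $g_k\neq0$. It includes the Fej\'er model of \cite{FC}. The general model also covers missing frequencies, spatial samples and compressive measurements.

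The misfit is $f(\bPhi\mu)$, where $f\geq0$ is convex with a $1$-Lipschitz gradient. The main example is the \emph{least-squares loss} $f(\by)=\frac12\norm{\by-\bx}_2^2$. The Huber loss for corrupted data is another. Typically $\bx=\bPhi\mu^\star+\bw$, where $\mu^\star=\sum_{\ell=1}^ra^\star_\ell\delta_{\tau^\star_\ell}$ and $\bw$ is noise, but our main theorems do not assume this. For $\lambda\in(0,1]$, the convex benchmark is
\begin{equation}\label{eq:blasso}
J^\circ=\min_\mu\;f(\bPhi\mu)+\lambda\norm{\mu}_\TV .
\end{equation}
The minimum is attained, by weak-$*$ compactness.

\subsection{Our contributions}

We fit $m$ spikes with parameters $\theta_j=(u_j,v_j,\tau_j)\in\bbC\times(0,\infty)\times\bbT$, and write $\Theta$ for the set of $\bth=(\theta_1,\dots,\theta_m)$ with distinct locations. Define
\begin{equation}\label{eq:J}
\mu(\bth)=\frac1\lambda\sum_{j=1}^mu_jv_j\delta_{\tau_j},\qquad
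J(\bth)=f(\bPhi\mu(\bth))+\frac12\sum_{j=1}^m\big(|u_j|^2+v_j^2\big).
\end{equation}
This is the usual weight decay form of the $\ell_1$ penalty \cite{Hoff}. The last term is at least $\lambda\norm{\mu(\bth)}_\TV$, so $J(\bth)$ bounds the objective of \eqref{eq:blasso} at $\mu(\bth)$ from above. We study
\begin{equation}\label{eq:F}
F_\eps=J+\eps B,\qquad
B(\bth)=-\sum_{j}\log v_j-\sum_{j<l}\log\Big|\sin\frac{\tau_j-\tau_l}2\Big|.
\end{equation}
The \emph{repulsion} $B$ pushes the locations away from each other and the factors $v_j$ away from zero. It depends on neither the data nor the PSF. Our results are as follows.
\begin{itemize}
\item For $m\geq N$ and every $\eps>0$, all stationary points of $F_\eps$ are global minimizers and satisfy $J\leq J^\circ+m\eps/2$. Both $m\geq N$ and $\eps>0$ are necessary.
\item From any initialization, preconditioned GD reaches $J\leq J^\circ+m\eps$ in polynomially many iterations. If $\eps$ is lowered adaptively, $J$ converges to $J^\circ$, with a linear rate on nondegenerate least-squares instances. No spike is ever inserted, deleted or merged, and $m$ depends on neither the data nor the accuracy.
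\item For noiseless data, a richer family of atoms gives a least-squares loss with no spurious local minima already for $m\geq r$, with no penalty and no separation condition.
\end{itemize}
The key fact is an interpolation identity. Stationarity only constrains the residual at the $m$ current locations. With logarithmic repulsion, those constraints force a sum-of-squares formula that controls the residual on the whole torus.

\subsection{Related work}

Basins of attraction around the ground truth are described in \cite{TA,FC}, and for general PSFs and several snapshots in \cite{KFL}. They require an initial point from another method, such as ESPRIT or a greedy search \cite{BTA}. Gradient-MUSIC \cite{FL} has global guarantees for separated sources, and starts from an estimate of the signal subspace.

The closest global results concern over-parameterized particle descent. Chizat and Bach \cite{CB} treat the limit of infinitely many particles. Chizat \cite{Chizat} proves global linear convergence on nondegenerate instances, if the initial particles are dense enough and the location steps are small enough, both relative to constants of the instance. Other methods obtain global convergence by creating new spikes \cite{DDPS,DGM}. These works cover more general domains and kernels than ours. For band-limited measurements on the torus, we know of no earlier guarantee for a gradient method on the spike parameters that holds for all data and all initializations with a fixed number of spikes.

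The link between electrostatic equilibria and positivity of Hermite interpolation goes back to Stieltjes and Fej\'er; see \cite[Sections 6.7 and 14.1]{Szego}. When $m=N$, the function $2B$ is, up to a constant, the log-determinant barrier of the Toeplitz block in the semidefinite program of \cite{TBSR}. Theorem~\ref{thm:landscape} is thus related to results on benign parameterizations of convex problems \cite{LKB,LYP}. Such qualitative results do not give a rate, because the Vandermonde matrix of the locations can be exponentially ill-conditioned. Our analysis never estimates its conditioning. The local part of Theorem~\ref{thm:adaptive} adapts the sharpness argument of \cite{Chizat}.

\subsection{Notation and paper organization}

We identify $\bbC$ with $\bbR^2$ when taking gradients, and $\langle\cdot,\cdot\rangle$ is the real inner product. We write $a\lesssim b$ if $a\leq Cb$ for an absolute constant $C$. Locations are labeled so that $\tau_1<\dots<\tau_m<\tau_{m+1}:=\tau_1+2\pi$. We set
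\[
h_j=\tau_{j+1}-\tau_j,\qquad s_j=|u_j|^2+v_j^2,\qquad
c_j=\frac12\sum_{l\neq j}\cot\frac{\tau_j-\tau_l}2,\qquad E(\bth)=J(\bth)-J^\circ .
\]
The \emph{certificate} of a measure $\mu$ is the trigonometric polynomial
\begin{equation}\label{eq:eta}
\eta(t)=-\lambda^{-1}\bphi(t)^\herm\nabla f(\bPhi\mu).
\end{equation}
We write $\psi=1-|\eta|^2$, which has degree at most $N-1$.

Section~\ref{sec:results} states the results. Section~\ref{sec:analysis} proves the three main theorems, and Section~\ref{sec:conclusion} concludes. The appendices contain the technical lemmas and the remaining proofs.

\section{How does repulsion help global convergence?}\label{sec:results}

\subsection{The global landscape}

\begin{theorem}[No spurious stationary points]\label{thm:landscape}
Suppose that $m\geq N$ and $\eps>0$. If $\bth\in\Theta$ and $\nabla F_\eps(\bth)=\bm0$, then $\bth$ is a global minimizer of $F_\eps$, and
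\begin{equation}\label{eq:landscape}
J(\bth)\leq J^\circ+\frac{m\eps}2 .
\end{equation}
\end{theorem}

In particular $F_\eps$ has no saddle points. The theorem makes no assumption on the number of sources, their separation, their dynamic range or the noise. Neither of its two hypotheses can be weakened.

\begin{proposition}[Sharpness]\label{prop:sharp}
Consider the low-pass model with the least-squares loss.
\begin{enumerate}
\item[(a)] For every $m\geq1$ there are data for which $J$, with coinciding locations allowed, has a local minimizer that is not global.
\item[(b)] For every $m\leq N-2$ there are data for which $F_\eps$ has a local minimizer that is not global, for all small $\eps>0$.
\item[(c)] For $m=N-1$ and $\lambda<|g_n|$ there are data for which $\inf_\Theta J>J^\circ$.
\end{enumerate}
\end{proposition}

The proof of (b) uses only the continuity of $B$ on $\Theta$. Hence no other continuous penalty of vanishing strength would do better.

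\subsection{Preconditioned gradient descent}

Take any $\bth_0\in\Theta$, and set
\[
R=\max\{1,\,2J(\bth_0)+B(\bth_0)\},\qquad A=16R/\lambda^2 .
\]
For a direction $\bd=(\dot u_j,\dot v_j,\dot\tau_j)_{j\leq m}$, write $\dot h_j=\dot\tau_{j+1}-\dot\tau_j$ with $\dot\tau_{m+1}=\dot\tau_1$. The preconditioner $\bm P$ at $\bth$ is the inverse of the matrix of the quadratic form
\begin{equation}\label{eq:metric}
\norm{\bd}_\bth^2=A\sum_j\Big(|\dot u_j|^2+\dot v_j^2+n^2(s_j+\eps)\dot\tau_j^2\Big)
+4m^2\eps\sum_j\Big(\frac{\dot v_j^2}{v_j^2}+\frac{\dot h_j^2}{h_j^2}\Big).
\end{equation}
The first sum adapts each location step to the size of its spike, in the spirit of \cite{FC,Chizat}. The second keeps the iterates in $\Theta$. The update is
\begin{equation}\label{eq:GD}
\bth^+=\bth-\gamma\bm P\nabla F_\eps(\bth),\qquad
\gamma=\min\{1,\sqrt\eps/\omega\},\qquad
\omega^2=\langle\nabla F_\eps(\bth),\bm P\nabla F_\eps(\bth)\rangle .
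\end{equation}
The matrix $\bm P^{-1}$ is diagonal in the amplitudes and cyclic tridiagonal in the locations, so applying $\bm P$ takes $O(m)$ operations. For least squares in the low-pass model, an iteration takes $O(m^2)$ operations.

\subsection{Fixed repulsion}

\begin{theorem}[Global convergence with fixed repulsion]\label{thm:fixed}
Suppose that $m\geq N$ and $0<\eps\leq\frac12$. For every $\bth_0\in\Theta$, the iterates of \eqref{eq:GD} stay in $\Theta$, and there is an index
\begin{equation}\label{eq:count}
k\lesssim R\Big(\frac{mR}\lambda\Big)^8\eps^{-4}
\end{equation}
at which $\omega^2\leq\eps$, $\norm{\eta}_\infty\leq1$ and $J(\bth_k)\leq J^\circ+m\eps$.
\end{theorem}

The initial gaps enter $R$ only through their logarithms. For example, $u_j=0$, $v_j=1$ and independent uniform locations give $\mathbb{E}R\lesssim f(\bm0)+m^2$. The count remains polynomial if all the spikes start evenly spaced in an exponentially short arc.

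\subsection{Adaptive repulsion}

To remove the error $m\eps$, we start with $\eps=\frac12$ and do the following at each iteration:
\begin{equation}\label{eq:rule}
\text{if }\omega^2\leq\eps\text{ and }\norm{\eta}_\infty\leq1+\eps^{1/3},\text{ halve }\eps;\quad\text{otherwise take the step \eqref{eq:GD}.}
\end{equation}
The second condition is a sign test for a univariate polynomial. It only schedules $\eps$, and is never used to place a spike.

As in \cite{DP,Chizat}, we call \eqref{eq:blasso} \emph{nondegenerate} if it has a unique minimizer $\mu^\circ=\sum_\ell a^\circ_\ell\delta_{t_\ell}$, a finite sum with nonzero amplitudes, whose certificate $\eta^\circ$ satisfies $|\eta^\circ|<1$ off $\{t_\ell\}$ and $(|\eta^\circ|^2)''(t_\ell)<0$ for all $\ell$.

\begin{theorem}[Global convergence with adaptive repulsion]\label{thm:adaptive}
Suppose that $m\geq N$. For every $\bth_0\in\Theta$, the iterates of \eqref{eq:rule} satisfy $J(\bth_k)\to J^\circ$. If $f$ is the least-squares loss and \eqref{eq:blasso} is nondegenerate, there are $C<\infty$ and $\rho<1$ such that
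\begin{equation}
J(\bth_k)-J^\circ\leq C\rho^k\qquad\text{for all }k .
\end{equation}
\end{theorem}

\begin{remark}
The constants $C$ and $\rho$ depend on the instance, on $m$ and on $\bth_0$, although the algorithm does not use them. The exponents in \eqref{eq:count} come from crude estimates. That bound establishes polynomial complexity from every starting point; it does not show a speedup over semidefinite solvers.
\end{remark}

\subsection{Recovery of the ground truth}

The guarantees of the convex program now transfer to GD.

\begin{corollary}\label{cor:recovery}
Let $f$ be the least-squares loss with $\bx=\bPhi\mu^\star+\bw$, and let $m\geq N$. Let $\mu=\mu(\bth)$, where $\bth$ is a stationary point of $F_\eps$ or the iterate given by Theorem~\ref{thm:fixed}.
\begin{enumerate}
\item[(a)] If $Q=\bphi^\herm\bp$ satisfies $|Q|\leq1$ and $Q(\tau_\ell^\star)=a_\ell^\star/|a_\ell^\star|$ for all $\ell$, then
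\[
\tfrac14\norm{\bPhi(\mu-\mu^\star)}_2^2+\lambda\int(1-|Q|)\,\rd|\mu|\leq m\eps+\norm{\bw-\lambda\bp}_2^2 .
\]
\item[(b)] If $\bw=\bm0$ and $\mu^\star$ is the unique measure of least total variation that fits $\bx$, then $\mu\to\mu^\star$ weak-$*$ as $\lambda\to0$ and $m\eps/\lambda\to0$.
\end{enumerate}
\end{corollary}

In the low-pass model, $Q$ exists and uniqueness holds when $n\geq10^3$ and the sources are separated by at least $1.26/n$ of the circle \cite{FG}, whatever their amplitudes. For comparison, \cite{FC} requires a separation of order $\sqrt\kappa/n$, where $\kappa$ is the dynamic range. For $r\leq n$ positive sources, (b) applies with no separation \cite{dCG}. Conditions for randomly missing frequencies are given in \cite{TBSR}.

\subsection{Fewer spikes with a width parameter}

Proposition~\ref{prop:sharp} concerns Dirac atoms and arbitrary data. For noiseless data, richer atoms allow $m=r$. Consider the low-pass model, and let $y^\star_k=x_k/g_k$. To a location $\tau$ and a width $\sigma\geq0$ we attach the two sequences
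\begin{equation}\label{eq:wide}
e^{-ik\tau}\cosh(k\sigma),\qquad e^{-ik\tau}\sinh(k\sigma)/\sigma\qquad(|k|\leq n),
\end{equation}
which at $\sigma=0$ are a spike and a dipole. We encode the atom by the point $\zeta=e^{-\sigma+i\tau}$ of the closed unit disc $\overline{\mathbb D}$. For $\bzeta\in\overline{\mathbb D}^m$, put
\[
P_\bzeta(t)=\prod_j|e^{it}-\zeta_j|^2=\sum_{|l|\leq m}P_le^{ilt},\qquad
V(\bzeta)=\Big\{\by\in\bbC^N:\sum_lP_ly_{k-l}=0\text{ for }|k|\leq n-m\Big\}.
\]
If the $\zeta_j$ are distinct and nonzero, $V(\bzeta)$ is the span of their $2m$ sequences \eqref{eq:wide}. Otherwise it is the limit of such spans.

\begin{theorem}[No spurious local minima with widths]\label{thm:width}
Let $\bx=\bPhi\mu^\star$, where $\mu^\star$ has $r$ spikes with arbitrary distinct locations and nonzero complex amplitudes. Suppose that $r\leq m\leq(N-r)/2$. Then every local minimizer over $\overline{\mathbb D}^m$ of
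\[
\mathcal L(\bzeta)=\min_{\by\in V(\bzeta)}\norm{\by-\by^\star}_2^2
\]
has zero loss and contains $e^{i\tau_1^\star},\dots,e^{i\tau_r^\star}$ among its entries.
\end{theorem}

This is a statement about the landscape only. We claim no convergence rate or noise tolerance for this loss.

\section{Analysis}\label{sec:analysis}

We first compute the gradient and relate it to the excess $E$. The three main theorems are then proved in turn.

\subsection{Preliminaries}

\subsubsection{The gradient}

Let $\eta$ be the certificate of $\mu(\bth)$. The partial gradients of $F_\eps$ in $u_j$, $v_j$ and $\tau_j$ are
\begin{equation}\label{eq:grad}
g_j^u=u_j-v_j\eta(\tau_j),\qquad
g_j^v=v_j-\Re\big(\bar u_j\eta(\tau_j)\big)-\frac\eps{v_j},\qquad
g_j^\tau=-v_j\Re\big(\bar u_j\eta'(\tau_j)\big)-\eps c_j .
\end{equation}
Substituting $u_j=v_j\eta(\tau_j)+g_j^u$ into the last two formulas gives
\begin{equation}\label{eq:values}
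v_j^2\psi(\tau_j)=\eps+e_j,\qquad v_j^2\psi'(\tau_j)=2\eps c_j+2e_j',
\end{equation}
where
\begin{equation}\label{eq:errors}
e_j=v_jg_j^v+v_j\Re\big(\overline{g_j^u}\,\eta(\tau_j)\big),\qquad
e_j'=g_j^\tau+v_j\Re\big(\overline{g_j^u}\,\eta'(\tau_j)\big).
\end{equation}

\subsubsection{The duality gap}

Define
\begin{equation}\label{eq:W}
W_\eta(u,v,\tau)=\tfrac12(|u|^2+v^2)-v\Re\big(\bar u\eta(\tau)\big)
=\tfrac12|u-v\eta(\tau)|^2+\tfrac12v^2\psi(\tau).
\end{equation}
Write $\mu=\mu(\bth)$. By convexity, every measure $\nu$ satisfies
\begin{equation}\label{eq:convex}
f(\bPhi\nu)\geq f(\bPhi\mu)-\lambda\Re\int\bar\eta\,\rd(\nu-\mu).
\end{equation}
Taking $\nu=\mu(\bth')$ gives
\begin{equation}\label{eq:compare}
J(\bth')-J(\bth)\geq\sum_jW_\eta(\theta_j')-\sum_jW_\eta(\theta_j).
\end{equation}
For the least-squares loss, both inequalities become equalities when $\frac12\norm{\bPhi(\nu-\mu)}_2^2$ is added on the right.

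Now take for $\nu$ a minimizer of \eqref{eq:blasso}. Since $\lambda\norm{\nu}_\TV\leq J^\circ$, we get $E(\bth)\leq\sum_jW_\eta(\theta_j)+J^\circ(\norm{\eta}_\infty-1)_+$. By \eqref{eq:grad}, $2W_\eta(\theta_j)=\Re(\bar u_jg_j^u)+v_jg_j^v+\eps$. Therefore
\begin{equation}\label{eq:gap}
E(\bth)\leq\frac{m\eps}2+\frac12\big\langle\nabla F_\eps(\bth),(\bm u,\bm v,\bm0)\big\rangle+J^\circ\big(\norm{\eta}_\infty-1\big)_+ .
\end{equation}
The last term is the obstacle, because it involves $\eta$ at points where there is no spike.

\subsubsection{An interpolation identity}

Let $L_1,\dots,L_m$ be the Lagrange polynomials of the nodes $e^{i\tau_1},\dots,e^{i\tau_m}$, and put
\[
H_j(t)=|L_j(e^{it})|^2=\prod_{l\neq j}\frac{\sin^2((t-\tau_l)/2)}{\sin^2((\tau_j-\tau_l)/2)} .
\]
The following trigonometric form of Hermite's formula is proved in Appendix~\ref{app:identities}.

\begin{lemma}\label{lem:hermite}
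Every real trigonometric polynomial $\psi$ of degree at most $m-1$ satisfies
\[
\psi(t)=\sum_{j=1}^mH_j(t)\big(\psi(\tau_j)+b_j\sin(t-\tau_j)\big),\qquad b_j=\psi'(\tau_j)-2c_j\psi(\tau_j).
\]
In particular, if $|b_j|\leq\psi(\tau_j)$ for all $j$, then $\psi\geq0$ on $\bbT$.
\end{lemma}

The last assertion uses only the sign of the $H_j$. Their size, which can be exponential in $m$, plays no role.

\subsection{Proof of Theorem~\ref{thm:landscape}}

At a stationary point $e_j=e_j'=0$. By \eqref{eq:values}, $\psi(\tau_j)=\eps/v_j^2$ and $b_j=0$. The degree of $\psi$ is at most $N-1\leq m-1$, so Lemma~\ref{lem:hermite} gives
\begin{equation}\label{eq:sos}
1-|\eta(t)|^2=\eps\sum_{j=1}^m\frac{|L_j(e^{it})|^2}{v_j^2}\qquad\text{for all }t\in\bbT .
\end{equation}
Hence $\norm{\eta}_\infty\leq1$, and \eqref{eq:gap} proves \eqref{eq:landscape}.

Let $\bth'\in\Theta$ be arbitrary, and define the $m\times m$ matrix $\bm Z$ by $Z_{lj}=v_l'L_j(e^{i\tau_l'})/v_j$. By \eqref{eq:W} and \eqref{eq:sos},
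\[
\sum_lW_\eta(\theta_l')\geq\frac\eps2\norm{\bm Z}_{\mathrm F}^2,\qquad\sum_jW_\eta(\theta_j)=\frac{m\eps}2 .
\]
The determinant of $[L_j(e^{i\tau_l'})]$ is the ratio of the Vandermonde determinants of the new and the old nodes. Thus $\log|\det\bm Z|=B(\bth)-B(\bth')$. If $\sigma_1,\dots,\sigma_m$ are the singular values of $\bm Z$, then \eqref{eq:compare} yields
\[
F_\eps(\bth')-F_\eps(\bth)\geq\frac\eps2\sum_{j=1}^m\big(\sigma_j^2-1-\log\sigma_j^2\big)\geq0 .
\]
So $\bth$ is a global minimizer. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

Since $v^2/2-\log v>0$, we have $J+B\geq0$. For $\eps\leq\frac12$, the function
\begin{equation}\label{eq:G}
G_\eps=\frac{F_\eps}{1-\eps}=J+\frac\eps{1-\eps}(J+B)
\end{equation}
is therefore at least $J$ and nondecreasing in $\eps$. In particular $G_\eps(\bth_0)\leq G_{1/2}(\bth_0)\leq R$. Set $K=mR/\lambda$. The next two lemmas are proved in Appendix~\ref{app:lemmas}.

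\begin{lemma}[Descent]\label{lem:descent}
If $m\geq N$, $\eps\leq\frac12$ and $G_\eps(\bth)\leq R$, then $\bth^+\in\Theta$ and $F_\eps(\bth^+)\leq F_\eps(\bth)-\frac12\min\{\omega^2,\eps\}$.
\end{lemma}

\begin{lemma}[Small gradients certify optimality]\label{lem:robust}
There is an absolute constant $c_0\in(0,1)$ with the following property. If $m\geq N$, $\eps\leq\frac12$, $G_\eps(\bth)\leq R$ and $\omega\leq c_0\eps^2K^{-4}$, then $\norm{\eta}_\infty\leq1$ and $E(\bth)\leq m\eps$.
\end{lemma}

By Lemma~\ref{lem:descent} and induction, all iterates lie in $\Theta$ and satisfy $G_\eps\leq R$. Each step with $\omega>c_0\eps^2K^{-4}$ lowers $F_\eps$ by at least $\frac12c_0^2\eps^4K^{-8}$. Since $0\leq F_\eps\leq R$ along the iterates, there are at most $2RK^8/(c_0^2\eps^4)$ such steps. At the first other iterate, $\omega^2\leq\eps$ and Lemma~\ref{lem:robust} applies. \qed

\subsection{Proof of Theorem~\ref{thm:adaptive}}

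Call \emph{stage} $s\geq1$ the iterations during which $\eps=\eps_s:=2^{-s}$. Neither a step nor a halving increases $G_\eps$, so $G_\eps\leq R$ throughout. The proof of Theorem~\ref{thm:fixed} uses only this property of the starting point. Hence every stage ends. Let $\bth^{(s)}$ be the point where stage $s$ ends, and let $\bth^{(0)}=\bth_0$.

We have $\sum_js_j\leq2R$, so
\begin{equation}\label{eq:radial}
\big|\big\langle\nabla F_\eps,(\bm u,\bm v,\bm0)\big\rangle\big|\leq\omega\,\norm{(\bm u,\bm v,\bm0)}_\bth\leq\omega\sqrt{2AR+4m^3\eps}.
\end{equation}
Together with \eqref{eq:gap} and the two conditions in \eqref{eq:rule}, this shows that $E(\bth^{(s)})\to0$.

Let $D_s=G_{\eps_{s+1}}(\bth^{(s)})-J^\circ$. All iterates of stage $s+1$ satisfy $E\leq D_s$. By \eqref{eq:G}, $G_{\eps/2}\leq\frac12(G_\eps+J)$, and therefore
\begin{equation}\label{eq:recursion}
D_s\leq\tfrac12D_{s-1}+\tfrac12E(\bth^{(s)}).
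\end{equation}
It follows that $D_s\to0$, which is the first claim. The second claim uses a local estimate, also proved in Appendix~\ref{app:lemmas}.

\begin{lemma}[Local error bound]\label{lem:local}
Let $f$ be the least-squares loss and let \eqref{eq:blasso} be nondegenerate. Then $\norm{\eta-\eta^\circ}_\infty\leq\sqrt{2E(\bth)}/\lambda$ for all $\bth\in\Theta$. Moreover, there are $E_0,C_1>0$, independent of $\bth$ and of $\eps\leq\frac12$, such that $E(\bth)\leq E_0$ and $\omega^2\leq\eps$ imply $E(\bth)\leq C_1\eps$.
\end{lemma}

Choose $s_0$ such that $D_{s-1}\leq E_0$ and $\sqrt{2C_1\eps_s}/\lambda\leq\eps_s^{1/3}$ for all $s\geq s_0$. In these stages, the first condition of \eqref{eq:rule} implies the second, by Lemma~\ref{lem:local}. So every step taken has $\omega^2>\eps_s$, and lowers $F_{\eps_s}$ by at least $\eps_s/2$. Also $E(\bth^{(s)})\leq C_1\eps_s$. For $s>s_0$, the number of steps in stage $s$ is therefore at most
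\[
\frac2{\eps_s}\Big(F_{\eps_s}(\bth^{(s-1)})-F_{\eps_s}(\bth^{(s)})\Big)\leq4C_1+2B(\bth^{(s-1)})-2B(\bth^{(s)}).
\]
The terms in $B$ telescope, and $B\geq-J\geq-R$. Thus the first $s$ stages take $O(s)$ iterations in total. By \eqref{eq:recursion}, $D_s=O(s2^{-s})$. These two bounds give the linear rate. \qed

\section{Conclusion}\label{sec:conclusion}

With as many spikes as frequencies, an arbitrarily weak logarithmic repulsion removes every spurious stationary point of nonconvex spike deconvolution. Preconditioned GD then solves the total variation problem from any initialization, without knowing the model order, and inherits its recovery guarantees. Several questions remain.
\begin{itemize}
\item \emph{Sharper rates.} The local rate of \cite{FC} is independent of the problem size and the dynamic range. Ours are not. Better bounds for separated sources, and a numerical study, would show how practical the method is.
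\item \emph{Higher dimensions.} Lemma~\ref{lem:hermite} is one-dimensional. We do not know an explicit repulsion with the same effect for images.
\item \emph{Few spikes and noise.} It is open how much noise the landscape of Theorem~\ref{thm:width} tolerates.
\end{itemize}

\appendix

\section{Two trigonometric identities}\label{app:identities}

\paragraph{Proof of Lemma~\ref{lem:hermite}}
Let $S$ be the claimed expression for $\psi$. We have $H_j(\tau_j)=1$ and $H_j'(\tau_j)=2c_j$, and $H_j$ has a double zero at every other node. So $\psi-S$ has degree at most $m$ and a double zero at each node. Hence $\psi-S=C\Omega$ for a constant $C$, where $\Omega(t)=\prod_j\sin^2((t-\tau_j)/2)$. Write $H_j=\rho_j\Omega/\sin^2((t-\tau_j)/2)$ with constants $\rho_j$. Dividing by $\Omega$ gives
\[
C=\frac{\psi(t)}{\Omega(t)}-\sum_j\rho_j\Big(\psi(\tau_j)\csc^2\frac{t-\tau_j}2+2b_j\cot\frac{t-\tau_j}2\Big).
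\]
Let $t\to\pm i\infty$. Then $\psi/\Omega\to0$, because $\Omega$ has exact degree $m$. The cosecants tend to $0$ and the cotangents to $\mp i$. Thus $C=\pm2i\sum_j\rho_jb_j$ for both signs, and $C=0$. \qed

\paragraph{Forces control gaps}
We also use the classical identity (see \cite{Sutherland})
\[
\sum_jc_j^2=\sum_{j\neq l}\frac1{4\sin^2((\tau_j-\tau_l)/2)}-\frac{m(m^2-1)}{12}.
\]
To verify it, expand $4\sum_jc_j^2$ and use $\cot^2=\csc^2-1$ for the squares. Each unordered triple of indices contributes $-2$, because $\cot a\cot b+\cot b\cot c+\cot c\cot a=1$ when $a+b+c=0$. With $h=\min_jh_j$ and $\bar c=\max_j|c_j|$, the identity gives
\begin{equation}\label{eq:gaps}
1/h\leq\sqrt m\,(\bar c+m).
\end{equation}

\section{Proof of the technical lemmas}\label{app:lemmas}

Bernstein's inequality gives $\norm{\bphi'(t)}_2\leq n$ and $\norm{\bphi''(t)}_2\leq n^2$. Since $f\geq0$ has a $1$-Lipschitz gradient, $\norm{\nabla f}_2^2\leq2f$. At any point where $J\leq R$, we therefore have
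\begin{equation}\label{eq:apriori}
\sum_js_j\leq2R,\qquad\norm{\nabla f}_2\leq\sqrt{2R},\qquad\norm{\eta}_\infty\leq\frac{\sqrt{2R}}\lambda,\qquad\norm{\eta'}_\infty\leq\frac{n\sqrt{2R}}\lambda .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:descent}}

Assume $\omega>0$, and let $\bd=\bth^+-\bth$. Then $\norm{\bd}_\bth=\gamma\omega\leq\sqrt\eps$. By \eqref{eq:metric}, $|\dot v_j|/v_j$ and $|\dot h_j|/h_j$ are at most $1/(2m)\leq1/6$. So $\bth(t)=\bth+t\bd$ lies in $\Theta$ for $t\in[0,1]$. Primes below denote derivatives in $t$.

\paragraph{Step 1: bound $J''$}
Let $\alpha_j^2=|\dot u_j|^2+\dot v_j^2$, $\beta_j^2=n^2s_j(t)\dot\tau_j^2$ and $D=\sum_j(\alpha_j^2+n^2(s_j+\eps)\dot\tau_j^2)$. Since $\alpha_j^2\leq\eps$, we have $s_j(t)\leq2(s_j+\eps)$, and so $\sum_j(\alpha_j^2+\beta_j^2)\leq2D$. For $\by(t)=\bPhi\mu(\bth(t))$, the product rule gives
\[
\lambda\norm{\by'}_2\leq\sum_j\sqrt{s_j(t)}\,(\alpha_j+\beta_j/2),\qquad
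\lambda\norm{\by''}_2\leq\sum_j(\alpha_j^2+2\alpha_j\beta_j+\beta_j^2/2)\leq4D .
\]
The function $J'$ is Lipschitz. For almost every $t$ with $J(\bth(t))\leq R$, \eqref{eq:apriori} yields
\[
J''\leq\norm{\by'}_2^2+\sqrt{2R}\,\norm{\by''}_2+D\leq(5+4\sqrt2+1)RD/\lambda^2\leq AD .
\]

\paragraph{Step 2: bound $B''$}
Let $a\leq\pi$ be the length of the shorter arc between $\tau_j(t)$ and $\tau_l(t)$. Then $2\sin(a/2)\geq2a/\pi$. Summing over the gaps in this arc gives $|\dot\tau_j-\dot\tau_l|\leq\frac65a\max_k|\dot h_k|/h_k$. Hence
\[
B''=\sum_j\frac{\dot v_j^2}{v_j(t)^2}+\sum_{j<l}\frac{(\dot\tau_j-\dot\tau_l)^2}{4\sin^2((\tau_j(t)-\tau_l(t))/2)}
\leq\frac{36}{25}\Big(\sum_j\frac{\dot v_j^2}{v_j^2}+\frac{\pi^2m^2}8\max_j\frac{\dot h_j^2}{h_j^2}\Big).
\]
So $\eps B''$ is at most the second term of \eqref{eq:metric}.

\paragraph{Step 3: combine the bounds}
As long as $F_\eps(\bth(t))\leq F_\eps(\bth)$, we have $J(\bth(t))\leq R$ by \eqref{eq:G}, and so $F_\eps''\leq\norm{\bd}_\bth^2$. On that initial interval,
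\[
F_\eps(\bth(t))\leq F_\eps(\bth)-t\gamma\omega^2+\tfrac12t^2\gamma^2\omega^2 .
\]
The interval has positive length because $F_\eps'(0)<0$. The right side is strictly below $F_\eps(\bth)$ for $0<t\leq1$, so by continuity the interval extends to $t=1$. The decrease is at least $\frac12\gamma\omega^2\geq\frac12\min\{\omega^2,\eps\}$. \qed

\subsection{Proof of Lemma~\ref{lem:robust}}

Apply $|\langle\nabla F_\eps,\bd\rangle|\leq\omega\norm{\bd}_\bth$ to the coordinate directions. With \eqref{eq:apriori} and $n\leq m\leq K$, this gives
\begin{equation}\label{eq:coordinates}
|g_j^u|\lesssim\omega\sqrt R/\lambda,\qquad v_j|g_j^v|\lesssim\omega K,\qquad|g_j^\tau|\lesssim\omega(K+m/h).
\end{equation}
Also $v_j|u_j|\norm{\eta'}_\infty\lesssim K^2$. The formula for $g_j^\tau$ in \eqref{eq:grad}, together with \eqref{eq:gaps}, implies
\[
\eps\bar c\lesssim K^2+\omega K+\omega m^{3/2}(\bar c+m).
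\]
Since $\omega m^{3/2}\leq c_0\eps$, the term in $\bar c$ on the right can be absorbed when $c_0$ is small. Thus $\bar c\lesssim K^2/\eps$ and $1/h\lesssim\sqrt mK^2/\eps$. Inserting this into \eqref{eq:errors} and \eqref{eq:coordinates} gives
\[
|e_j|\lesssim\omega K^2,\qquad|e_j'|+(1+|c_j|)|e_j|\lesssim\omega K^4/\eps\leq c_0\eps .
\]
For small $c_0$, \eqref{eq:values} now shows that
\[
v_j^2|b_j|=2|e_j'-c_je_j|\leq\eps+e_j=v_j^2\psi(\tau_j).
\]
By Lemma~\ref{lem:hermite}, $\psi\geq0$, that is, $\norm{\eta}_\infty\leq1$. Finally, \eqref{eq:gap} and \eqref{eq:radial} give $E(\bth)\leq m\eps/2+O(\omega K^2)\leq m\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:local}}

In this proof, implied constants may depend on the instance, $m$ and $A$, but not on $\bth$ or $\eps$. Let $W=W_{\eta^\circ}$, $\psi^\circ=1-|\eta^\circ|^2$ and $\bm z=\bPhi(\mu(\bth)-\mu^\circ)$. By optimality of $\mu^\circ$, the number $\xi_\ell=\eta^\circ(t_\ell)$ equals $a_\ell^\circ/|a_\ell^\circ|$. Expanding the loss around $\mu^\circ$ gives
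\begin{equation}\label{eq:excess}
E=\tfrac12\norm{\bm z}_2^2+\sum_jW(\theta_j),\qquad W\geq0 .
\end{equation}
The first claim follows from $\eta-\eta^\circ=-\bphi^\herm\bm z/\lambda$. For the second, we construct a direction along which $J$ falls at rate $E$ while $B$ changes at a bounded rate. Take $E_0\leq1$, so that $\sum_js_j=O(1)$.

\paragraph{Step 1: near and far spikes}
Let $I_\ell$ be disjoint arcs of a small radius $\varrho$ around the $t_\ell$.For a \emph{near} spike, with $\tau_j\in I_\ell$, set $o_j=\tau_j-t_\ell$, $p_j=u_j-v_j\xi_\ell$ and $q_j=|p_j|^2+v_j^2o_j^2$. Taylor expansion of \eqref{eq:W} gives $W(\theta_j)=\widetilde W_j+O(|o_j|q_j)$, where
\[
\widetilde W_j=\tfrac12\big|p_j-v_jo_j(\eta^\circ)'(t_\ell)\big|^2+\tfrac14(\psi^\circ)''(t_\ell)\,v_j^2o_j^2\asymp q_j .
\]
Likewise, the derivative of $W$ along $(\dot u_j,\dot v_j,\dot\tau_j)=(-p_j,0,-o_j)$ is $-2\widetilde W_j+O(|o_j|q_j)$. Fix $\varrho$ so small that $W(\theta_j)\asymp q_j$ and this derivative is at most $-\frac32W(\theta_j)$.

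For a \emph{far} spike, outside all the arcs, set $q_j=s_j$. There $|\eta^\circ|$ is bounded away from $1$, so again $W(\theta_j)\asymp q_j$. Hence $\sum_jq_j=O(E)$.

\paragraph{Step 2: the cluster masses}
Summing over the spikes in $I_\ell$, let $M_\ell=\sum v_j^2$, $U_\ell=\sum v_jp_j$ and $T_\ell=\sum v_j^2o_j$. Let $M_\ell^\circ=\lambda|a_\ell^\circ|$. By Cauchy--Schwarz, $U_\ell$ and $T_\ell$ are $O(\sqrt E)$. Expanding $\bphi$ at $t_\ell$ gives
\begin{equation}\label{eq:z}
\lambda\bm z=\sum_\ell\Big((M_\ell-M_\ell^\circ)\xi_\ell\bphi(t_\ell)+U_\ell\bphi(t_\ell)+T_\ell\xi_\ell\bphi'(t_\ell)\Big)+O(E).
\end{equation}
The vectors $\xi_\ell\bphi(t_\ell)$ are linearly independent over $\bbR$. Indeed, suppose that $\sum_\ell\beta_\ell\xi_\ell\bphi(t_\ell)=\bm0$ with real $\beta_\ell$. Pairing with $\nabla f(\bPhi\mu^\circ)$ gives $\sum_\ell\beta_\ell=0$. Adding a small multiple of $\sum_\ell\beta_\ell\xi_\ell\delta_{t_\ell}$ to $\mu^\circ$ then gives a minimizer, so all $\beta_\ell$ vanish by uniqueness.

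Since $\bm z=O(\sqrt E)$, \eqref{eq:z} now implies $M_\ell-M_\ell^\circ=O(\sqrt E)$. For small $E_0$, the number $\kappa_\ell=(M_\ell^\circ-M_\ell)/M_\ell$ is thus well defined and $O(\sqrt E)$.

\paragraph{Step 3: the direction}
Fix a Lipschitz function $X$ on $\bbT$ with $X(t)=t_\ell-t$ on each $I_\ell$. Define $\bd$ by $\dot\tau_j=X(\tau_j)$ for all $j$, and
\[
(\dot u_j,\dot v_j)=\begin{cases}\frac12\kappa_\ell(u_j,v_j)-(p_j,0)&\text{if }\tau_j\in I_\ell,\\ -\Lambda(u_j,v_j)&\text{if the spike is far.}\end{cases}
\]
The function $W$ is homogeneous of degree two in $(u,v)$. Its derivative along $\bd$ is therefore at most $(\kappa_\ell-\frac32)W(\theta_j)$ for a near spike, and equals $-2\Lambda W(\theta_j)+O(s_j)$ for a far spike. For a large constant $\Lambda$ and small $E_0$, both are at most $-W(\theta_j)$.

The derivative of $\lambda\bm z$ along $\bd$ is
\[
\sum_\ell\Big(\kappa_\ell M_\ell\xi_\ell\bphi(t_\ell)-U_\ell\bphi(t_\ell)-T_\ell\xi_\ell\bphi'(t_\ell)\Big)+O(E)=-\lambda\bm z+O(E).
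\]
By \eqref{eq:excess}, $\langle\nabla J,\bd\rangle\leq-E+O(E^{3/2})\leq-E/2$ when $E_0$ is small.

\paragraph{Step 4: combine the bounds}
The ratios $\dot v_j/v_j$ and $\dot h_j/h_j$ are bounded, the latter because $X$ is Lipschitz. Also $s_j\dot\tau_j^2=O(q_j)$ and $\sum_j(|\dot u_j|^2+\dot v_j^2)=O(E)$. Thus $\norm{\bd}_\bth^2=O(E+\eps)$, and
\[
\langle\nabla B,\bd\rangle=-\sum_j\frac{\dot v_j}{v_j}-\frac12\sum_{j<l}\big(X(\tau_j)-X(\tau_l)\big)\cot\frac{\tau_j-\tau_l}2=O(1).
\]
If $\omega^2\leq\eps$, it follows that
\[
E/2\leq\omega\norm{\bd}_\bth+O(\eps)=O\big(\sqrt{\eps(E+\eps)}\big),
\]
and hence $E=O(\eps)$. \qed

\section{Proof of the remaining results}

\subsection{Proof of Proposition~\ref{prop:sharp}}

We begin with (b). Choose distinct $t_1,\dots,t_m\in(-\pi/2,\pi/2)$, and set
\[
\psi(t)=\cos t\prod_{j=1}^m\sin^2\frac{t-t_j}2 .
\]
Then $1-\psi\geq0$ has degree $m+1\leq2n$. By the Fej\'er--Riesz theorem, $1-\psi=|\eta|^2$ for some $\eta$ of degree at most $n$. Write $\eta=\bphi^\herm\bp$.

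For $\alpha>0$, define $\bth$ by $\tau_j=t_j$, $v_j=\sqrt{\lambda\alpha}$ and $u_j=v_j\eta(t_j)$. With the data $\bx=\bPhi\mu(\bth)+\lambda\bp$, the certificate of $\mu(\bth)$ is $\eta$, and $W_\eta(\theta_j)=0$. The equality form of \eqref{eq:compare} reads
\begin{equation}\label{eq:trap}
J(\bth')-J(\bth)=\tfrac12\norm{\bPhi(\mu(\bth')-\mu(\bth))}_2^2+\sum_jW_\eta(\theta_j').
\end{equation}
Since $\psi>0$ in a punctured neighborhood of each $t_j$, the right side is nonnegative near $\bth$. It vanishes there only if $\tau_j'=t_j$, $u_j'=v_j'\eta(t_j)$ and, by independence of the $\bphi(t_j)$, $v_j'=v_j$. So $\bth$ is a strict local minimizer of $J$.

On the other hand, $|\eta(\pi)|>1$. Move the first spike to $\pi$ and give it the phase of $\eta(\pi)$. By \eqref{eq:trap}, $J$ changes by at most $2\alpha^2-\lambda\alpha(|\eta(\pi)|-1)$, which is negative for small $\alpha$.

As $\eps\to0$, $F_\eps\to J$ uniformly on compact subsets of $\Theta$. Hence $F_\eps$ has a local minimizer near $\bth$, and this minimizer is worse than the modified configuration. This proves (b).

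For (a), take the same data with a single point $t_1$. Place all $m$ spikes at $t_1$, with $v_j^2=\lambda\alpha/m$ and $u_j=v_j\eta(t_1)$. By \eqref{eq:trap} this is a local minimizer, and moving all the spikes to $\pi$ as above lowers $J$.

For (c), let $\bx$ be the coordinate vector of the frequency $n$. Consider the measure $\nu$ with density $g_n^{-1}(1-\lambda/|g_n|)e^{int}/2\pi$. Its certificate is unimodular and equals the phase of the density, so $\nu$ solves \eqref{eq:blasso}. By strict convexity of $f$, every solution has the same image under $\bPhi$. So every solution is nonzero and has $N-1$ consecutive vanishing Fourier coefficients. By invertibility of Vandermonde matrices, it cannot be supported on $N-1$ points. Measures with at most $N-1$ atoms and bounded total variation form a weak-$*$ compact set, so $\inf_\Theta J>J^\circ$. \qed

\subsection{Proof of Corollary~\ref{cor:recovery}}

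This is the standard source condition argument \cite{BO}. Let $\bm z=\bPhi(\mu-\mu^\star)$. Comparing with $\mu^\star$ in \eqref{eq:blasso} gives
\begin{equation}\label{eq:basic}
\tfrac12\norm{\bm z}_2^2-\langle\bw,\bm z\rangle+\lambda\big(\norm{\mu}_\TV-\norm{\mu^\star}_\TV\big)\leq m\eps .
\end{equation}
For (a), insert the two inequalities
\[
\norm{\mu}_\TV-\norm{\mu^\star}_\TV\geq\int(1-|Q|)\,\rd|\mu|+\langle\bp,\bm z\rangle,\qquad
\langle\bw-\lambda\bp,\bm z\rangle\leq\tfrac14\norm{\bm z}_2^2+\norm{\bw-\lambda\bp}_2^2 .
\]
For (b), \eqref{eq:basic} shows that $\bm z\to\bm0$ and $\limsup\norm{\mu}_\TV\leq\norm{\mu^\star}_\TV$. Every weak-$*$ limit point therefore equals $\mu^\star$. \qed

\subsection{Proof of Theorem~\ref{thm:width}}

We use the annihilating filter form of the loss \cite{BM}. The positivity argument is akin to the one used for linear dynamical systems in \cite{HMR}.

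For a nonzero real trigonometric polynomial $P$ of degree at most $m$, let $\bm C_P$ be the matrix that maps $\by$ to $[\sum_lP_ly_{k-l}]_{|k|\leq n-m}$. By Parseval's identity,
\begin{equation}\label{eq:toeplitz}
\bm b^\herm\bm C_P\bm C_P^\herm\bm b=\frac1{2\pi}\int_\bbT P(t)^2\Big|\sum_kb_ke^{ikt}\Big|^2\rd t .
\end{equation}
So $\bm C_P$ has full row rank, and the squared distance from $\by^\star$ to its kernel is
\[
\mathcal L(P)=(\bm C_P\by^\star)^\herm(\bm C_P\bm C_P^\herm)^{-1}(\bm C_P\by^\star).
\]
This quantity does not change when $P$ is rescaled, and $\mathcal L(P_\bzeta)=\mathcal L(\bzeta)$.

By the Fej\'er--Riesz theorem, $\bzeta\mapsto P_\bzeta/\int P_\bzeta$ is a continuous bijection from unordered $m$-tuples in $\overline{\mathbb D}$ onto the nonnegative trigonometric polynomials of degree at most $m$ with unit integral. By compactness, it is a homeomorphism. If $\bzeta$ is a local minimizer, then $P=P_\bzeta$ is thus a local minimizer among nonnegative polynomials of degree at most $m$.

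Let $P^\star(t)=\prod_{\ell=1}^r|e^{it}-e^{i\tau_\ell^\star}|^2$, and consider $P+sP^\star\geq0$ for $s>0$. Since
\[
(\bm C_P\by^\star)_k=\sum_\ell a_\ell^\star P(\tau_\ell^\star)e^{-ik\tau_\ell^\star},
\]
this vector does not change when $P$ is replaced by $P+sP^\star$. On the other hand, $(P+sP^\star)^2>P^2$ almost everywhere. By \eqref{eq:toeplitz}, the matrix $\bm C_P\bm C_P^\herm$ increases by a positive definite matrix. Hence $\mathcal L(P+sP^\star)<\mathcal L(P)$ for all $s>0$, unless $\bm C_P\by^\star=\bm0$.

A local minimizer therefore has $\bm C_P\by^\star=\bm0$, and zero loss. These are $N-2m\geq r$ Vandermonde equations, which force $P(\tau_\ell^\star)=0$ for every $\ell$. So each $e^{i\tau_\ell^\star}$ is an entry of $\bzeta$. \qed

\end{document}
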